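\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}

\title{\bf Duality orbits of fluxes in Exceptional Field Theory:\\ the complete SL(5) classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all constant fluxes of the SL(5) Exceptional Field Theory that require no space-filling branes. These are the real solutions of the quadratic constraint of maximal seven-dimensional supergravity, with the trombone included. Up to duality and the overall coupling, every solution belongs to a family labelled by four-dimensional Lie algebras, to a family labelled by a $3\times3$ matrix, or to one of eighteen sporadic orbits. We give normal forms and all equivalences between them. The gaugings that have an action are the Scherk--Schwarz reductions from eight dimensions, one further one-parameter family and twenty-six individual orbits. As an application we find, for each orbit, which non-geometric fluxes cannot be dualised away. Exactly seven orbits have no generalised Scherk--Schwarz uplift to eleven dimensions, and all seven come from Type IIB.
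\end{abstract}

\section{Introduction}

Eleven-dimensional supergravity on a four-torus has a hidden SL(5) symmetry. Exceptional field theory (EFT) makes this symmetry manifest by placing the four internal coordinates in a ten-dimensional extended space \cite{BP,BGGP,Musaev}. All internal fluxes then become components of one object, the generalised torsion, which takes values in $\ol{\bf10}\oplus\ol{\bf15}\oplus{\bf40}$. When constant, it is the embedding tensor of a maximal gauged supergravity in seven dimensions \cite{SW,BMT}. The $\ol{\bf10}$ gauges the trombone symmetry \cite{LDS}.

Only some of these components arise from the four-form and the metric. The others are the non-geometric fluxes $Q$, $\mT$ and $L$ \cite{BM}, which Bakhmatov, Berman, Kleinschmidt, Musaev and Otsuki \cite{BBKMO} related to exotic branes. They followed each component through the weight diagrams under a Weyl reflection of SL(5). With the same reflection they turned the Kaluza--Klein monopole into the $6^{(3,1)}$-brane, which carries $Q$ and $L$. Exotic solutions for larger duality groups were subsequently constructed in \cite{FKS,BMO}.

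A weight diagram shows how one component is mapped to another. It does not show which sums of components are consistent, or which of those can be made geometric. For constant fluxes without space-filling branes, consistency is the quadratic constraint on the embedding tensor. One therefore needs the orbits of the full duality group on the solutions of this constraint.

These orbits are known for the maximal theories in nine and eight dimensions and for the half-maximal theory in seven \cite{DFMR,DFM}. The maximal seven-dimensional case was left aside in \cite{DFMR}. The closest work is that of Samtleben and Weidner \cite{SW,Weidner}, who set the trombone to zero and organised the problem by the rank of the component $Y$ in the $\ol{\bf15}$. They treated ranks five, four and three, obtained the Scherk--Schwarz reductions from eight dimensions at rank two, and gave examples at ranks one and zero, where the classification was explicitly left open. A class of solutions called exceptional Drinfeld algebras was listed by computer in \cite{KM}. The works \cite{Inverso,BHVW,HS} decide whether a given solution has a higher-dimensional origin, but do not solve the constraint.

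In this paper we solve the constraint completely, over the real numbers and with the trombone included. We keep the organisation by rank of \cite{SW}. What makes the problem tractable is that the $\bf40$ and the trombone combine into a single alternating ternary bracket on $\RR^5$. For $Y=0$ the constraint is then the fundamental identity of Filippov \cite{Filippov}, whose five-dimensional solutions over algebraically closed fields were listed in \cite{BSZ}. We shall not need that list.

Section \ref{sec:flux} rewrites the torsion in terms of this bracket. Section \ref{sec:orbits} states the classification, derives it rank by rank, and extracts the gaugings with an action. Section \ref{sec:uplift} determines the higher-dimensional origin of each orbit. Sections \ref{sec:disc} and \ref{sec:concl} contain comments and open questions, and the notation is collected in the Appendix.

\section{Fluxes of SL(5) EFT}
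\label{sec:flux}

\subsection{Generalised torsion as a ternary bracket}

Let $V=\RR^5$, with its weight chosen so that generalised vectors lie in $\Lambda^2V$. The generalised Lie derivative is \cite{BGGP}
\begin{equation}
\mathcal L_\Lambda w^m=\tfrac12\Lambda^{kl}\partial_{kl}w^m+w^n\partial_{kn}\Lambda^{mk}+\tfrac14w^m\partial_{kl}\Lambda^{kl}.
\end{equation}
A generalised frame turns constant vectors $u,v,w\in V$ into fields. In flat indices its Weitzenb\"ock connection is $\Gamma(u,v)w=u^kv^l\partial_{kl}w$, an element of $\Lambda^2V^*\otimes\mathfrak{gl}(V)$. Substituting $\Lambda=u\wedge v$ gives the generalised torsion
\begin{equation}
\label{D}
D_{uv}w:=\mathcal L_{u\wedge v}w=\phi(u,v,w)+Y(v,w)\,u-Y(u,w)\,v ,
\end{equation}
where $Y$ is symmetric, an auxiliary two-form $\sigma$ is antisymmetric, and
\begin{equation}
\label{Gamma}
(Y+\sigma)(u,v)=\sum_me^m\big(\Gamma(e_m,u)v\big),\qquad
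\phi(u,v,w)=\cyc\big(\Gamma(u,v)w-\sigma(u,v)w\big).
\end{equation}
The bracket $\phi$ is totally antisymmetric and lies in $\Lambda^3V^*\otimes V={\bf40}\oplus\ol{\bf10}$. Its traceless part is the tensor $Z^{mn,p}$ of \cite{SW,BBKMO}. Its trace
\begin{equation}
\tau(u,v)=\tr\phi(u,v,\cdot\,)=\tr D_{uv}
\end{equation}
is the trombone gauging. The seven-dimensional theory has an action when $\tau=0$ \cite{LDS}.

\subsection{The quadratic constraint}

From now on $Y$ and $\phi$ are constant. The operators $D_{uv}$ span the gauge algebra, and the quadratic constraint is $[D_X,D_{X'}]=D_{D_XX'}$ for $X,X'\in\Lambda^2V$. It says that every $D=D_{uv}$ leaves $Y$ and $\phi$ invariant:
\begin{gather}
Y\big(\phi(u,v,w),z\big)+Y\big(w,\phi(u,v,z)\big)=0,\label{Q1}\\
D\phi(w_1,w_2,w_3)=\phi(Dw_1,w_2,w_3)+\phi(w_1,Dw_2,w_3)+\phi(w_1,w_2,Dw_3).\label{Q2}
\end{gather}
We call two solutions equivalent if they are related by SL(5) and multiplication by a non-zero coupling constant. This is the same as a change of basis of $V$, possibly combined with $(Y,\phi)\to(-Y,-\phi)$.

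Two consequences will be used repeatedly. Let $t$ be the rank of $Y$ and $K$ its kernel. By \eqref{Q1}, $\omega(u,v,w,z)=Y(\phi(u,v,w),z)$ is a four-form, and it descends to $V/K$. Hence
\begin{equation}
\label{image}
\phi(V,V,K)\subset K,\qquad\text{and}\qquad \im\phi\subset K\quad\text{for }t\le3 .
\end{equation}
Conversely, $\im\phi\subset K$ implies \eqref{Q1}.

Next suppose $Y=0$, in any dimension. Invariance of $\tau$ makes $\tau(\phi(u,v,w),z)$ symmetric in $w,z$. Since it is also antisymmetric in $u,v,w$, it vanishes:
\begin{equation}
\label{tau}
\im\phi\subset\ker\tau\qquad\text{for }Y=0.
\end{equation}

\subsection{Geometric and non-geometric components}

An M-theory frame is a splitting $V=W\oplus\RR e$, with $e$ in the role of the index $5$. Let $\alpha\in V^*$ vanish on $W$, with $\alpha(e)=1$. For arguments in $W$ we define
\begin{equation}
\label{R}
\beta(x,z)=\alpha\big(\phi(e,x,z)\big),\qquad
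\mR(x_1,x_2,x_3)=\phi(x_1,x_2,x_3)+\cyc\beta(x_1,x_2)\,x_3 .
\end{equation}
Table \ref{tab:flux} matches these with the fluxes of \cite{BM,BBKMO}, up to normalisations and the choice of basis in the two copies of the $\bf6$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
GL(4) representation & Components & Flux\\
\midrule
${\bf1}_8$ & $Y(e,e)$ & $F_{abcd}$\\
${\bf20}_3\oplus\ol{\bf4}_3\oplus\ol{\bf4}_3$ & $Y(e,x)$, $W$-part of $\phi(e,x,z)$ & $f_{ab}{}^c$ and a one-form\\
\midrule
$\ol{\bf10}_{-2}\oplus{\bf6}_{-2}$ & $Y(x,z)$, $\beta(x,z)$ & $Q_{a,b}$\\
${\bf10}_{-2}\oplus{\bf6}_{-2}$ & $W$-part of $\mR$ & $\mT^{a,b}$\\
${\bf4}_{-7}$ & $\alpha(\mR)$ & $L^a$\\
\bottomrule
\end{tabular}
\caption{The fluxes in an M-theory frame. The first two lines are geometric.}
\label{tab:flux}
\end{table}

\section{Orbits of the SL(5) duality group}
\label{sec:orbits}

\subsection{The list of orbits}

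Our main result is the following. {\it Every real solution of \eqref{Q1} and \eqref{Q2} is equivalent to a solution of exactly one of the three kinds below, and everything listed is a solution.}

\begin{enumerate}
\item {\it The group manifold family.} Take a four-dimensional Lie algebra $\fg$, a one-form $y\in\fg^*$ vanishing on $[\fg,\fg]$, and a number $F$. On $V=\fg\oplus\RR e$ the non-zero components are
\begin{equation}
\label{G}
Y(e,e)=F,\qquad Y(e,x)=y(x),\qquad \phi(e,x,z)=[x,z]-y(x)z+y(z)x .
\end{equation}
For $y=0$ each isomorphism class of $\fg$ gives two orbits, $F=0$ and $F=1$. For $y\ne0$ one can set $F=0$, and the orbits are those of Table \ref{tab:gy}.

\item {\it The elliptic family.} With $K=\langle e_3,e_4,e_5\rangle$, the non-zero components are
\begin{equation}
\label{E}
Y={\rm diag}(1,1,0,0,0),\qquad \phi(e_1,e_2,k)=Ak,\qquad A\in\mathfrak{gl}(K).
\end{equation}
The orbit determines $A$ up to conjugation and sign.

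\item {\it The eighteen sporadic orbits} of Table \ref{tab:spor}, which are pairwise inequivalent.
\end{enumerate}
The real four-dimensional Lie algebras are tabulated in \cite{Mub,PSWZ}, so the list is explicit.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
$\fh=\ker y$ & Derivation $C$\\
\midrule
$\RR^3$ & any $3\times3$ matrix, with $C\sim2-C$\\
Heisenberg, $[p_1,p_2]=z$ & any $2\times2$ matrix $c$ on $\langle p_1,p_2\rangle$, and $Cz=(\tr c)z$\\
$[n,p]=p$, with $z$ central & $Cz=sz$ with $s\in\RR$, or else $Cn=z$\\
$[n,p]=p$ for $p\in\RR^2$ & any traceless matrix on $\RR^2$\\
$[n,p]=Bp$, $B\in{\rm GL}(2)$ non-scalar & $Cp=sp$ with $s\in\RR$\\
$\mathfrak{so}(3)$, $\mathfrak{so}(2,1)$ & $0$\\
\bottomrule
\end{tabular}
\caption{The group manifold orbits with $y\neq0$. Here $\fg=\RR x_0\ltimes\fh$, with $y(x_0)=1$ and $C=\ad x_0|_{\fh}$. Matrices are taken up to conjugation, $B$ also up to scale, and $C$ vanishes on the basis vectors not shown.}
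\label{tab:gy}
\end{table}

\begin{table}[ht]
\centering
\small
\begin{tabular}{ccllll}
\toprule
Row & $t$ & $Y$ & $\phi$ & Gauge algebra & Orbits\\
\midrule
1 & 5 & $(5,0),(4,1),(3,2)$ & $0$ & $\mathfrak{so}(p,q)$ & 3\\
2 & 4 & $(4,0),(3,1),(2,2)$ & $0$ & $\mathfrak{cso}(p,q,1)$ & 3\\
3 & 4 & $Y_{13}=Y_{24}=1$ & $\phi_{123}=e_2,\ \phi_{124}=-e_1,\ \phi_{134}=e_4,$ & $\mathfrak{gl}(2)\ltimes\RR^2$ & 1\\
 & & & $\phi_{234}=-e_3,\ \phi_{135}=\phi_{245}=e_5$ & &\\
4 & 3 & $(3,0),(2,1)$ & $0$ & $\mathfrak{cso}(p,q,2)$ & 2\\
5 & 3 & $(3,0),(2,1)$ & $\phi_{123}=e_4$ & $\mathfrak{cso}(p,q,2)$ & 2\\
6 & 3 & $(2,1)$ & $\phi(e_i,e_j,k)=\frac12\gamma_i\gamma_jk$, \ $i<j\le3$ & $\mathfrak{sl}(2)\ltimes\RR^4$ & 1\\
7 & 2 & $Y_{12}=1$ & $\phi_{123}=-e_3,\ \phi_{124}=-e_4,\ \phi_{125}=e_5,$ & solvable & 1\\
 & & & $\phi_{134}=\phi_{235}=e_4,\ \phi_{135}=e_5$ & &\\
8 & 0 & $0$ & $\phi_{ijk}=\sum_l\epsilon_{ijkl}\eta_le_l$, & $\mathfrak{so}(p,q)$ & 3\\
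 & & & $\eta$ of signature $(4,0),(3,1),(2,2)$ & &\\
9 & 0 & $0$ & $\phi_{ij4}=\sum_l\epsilon_{ij4l}\eta_le_l$, \ $\phi_{123}=e_5$, & $\mathfrak{iso}(p,q)$ & 2\\
 & & & $(\eta_1,\eta_2,\eta_3)=(1,1,\pm1)$ & &\\
\bottomrule
\end{tabular}
\caption{The sporadic orbits. A signature $(p,q)$ stands for a diagonal matrix with $p$ entries $+1$, then $q$ entries $-1$, then zeros. In row 6 the real matrices $\gamma_i$ act on $k\in\langle e_4,e_5\rangle$ and obey $\{\gamma_i,\gamma_j\}=2Y_{ij}$. In rows 8 and 9 the indices run from 1 to 4. Only rows 3 and 7 have $\tau\ne0$.}
\label{tab:spor}
\end{table}

We first analyse the group manifold family and then show, rank by rank, that the list is complete.

\subsection{The group manifold family}
\label{sec:G}

By Table \ref{tab:flux}, the fluxes $Q$, $\mT$ and $L$ all vanish precisely when
\begin{equation}
\label{geom}
Y|_W=0,\qquad \phi|_W=0,\qquad \im\phi\subset W .
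\end{equation}
Any such pair has the form \eqref{G} for some antisymmetric bracket on $W$. Since $t\le2$, equation \eqref{Q1} is equivalent to $y([x,z])=0$. The operators $D_{xz}$ map $e$ into $W$ and annihilate $W$, and every such map preserves $\phi$. The remaining operators are
\begin{equation}
D_{ex}e=y(x)e-Fx,\qquad D_{ex}z=[x,z]-y(x)z .
\end{equation}
The terms with $y(x)$ form a scaling that preserves $\phi$, and the term with $F$ is of the kind just discussed. So \eqref{Q2} says that $\ad x$ preserves $\phi(e,\cdot,\cdot)$. As $\ad x$ preserves $y$, this is the Jacobi identity. Thus {\it the group manifold family consists of exactly those solutions which satisfy \eqref{geom} for some hyperplane $W$.}

To find the equivalences, first keep $W$ fixed. The shift $e\to e+x$ only changes $F$, by $2y(x)$. Rescaling $e$ by $\lambda$ and $W$ by $\lambda^{-1}$ only multiplies $F$ by $\lambda^2$. The overall sign, combined with $e\to-e$, only reverses $F$. What remains is the isomorphism class of $(\fg,y)$ and, for $y=0$, whether $F$ vanishes.

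Now suppose a second hyperplane $W'$ also satisfies \eqref{geom}. Write $W=K'\oplus\RR e_2$ and $W'=K'\oplus\RR e_1$. The only possible components are then $Y_{12}$ and $\phi(e_1,e_2,k)=Ak$, with $A\in\mathfrak{gl}(K')$. The two Lie algebras are $\RR\ltimes\RR^3$, with the generator acting as $Y_{12}+A$ and $Y_{12}-A$ respectively. For $Y_{12}=0$ they are isomorphic. Otherwise we normalise $Y_{12}=1$ and obtain the identification $C\sim2-C$, which is therefore the only extra equivalence.

Finally, a pair $(\fg,y)$ with $y\neq0$ amounts to a three-dimensional Lie algebra $\fh$ and an outer derivation, up to automorphisms of $\fh$. Table \ref{tab:gy} runs through the Bianchi list. The outer derivations in its six lines form $\mathfrak{gl}(3)$, $\mathfrak{gl}(2)$, the span of $z\mapsto z$ and $n\mapsto z$, $\mathfrak{sl}(2)$, $\RR$ and $0$. Automorphisms act by conjugation in the first, second and fourth lines and trivially in the fifth. In the third line they rescale the component $n\mapsto z$, and remove it when $s\ne0$.

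\subsection{Orbits of rank five, four and three}

\subsubsection*{Rank five}
Write $\omega=\iota_n\vol$ for a vector $n$, so that $\phi(u,v,n)=0$. Each $D_{uv}$ preserves $Y$ and $\phi$, hence also the volume form and $n$. Thus $Y(v,n)u=Y(u,n)v$ for all $u,v$. This gives $n=0$ and $\phi=0$, which is row 1.

\subsubsection*{Rank four}
Let $K=\RR k$ and $\bar V=V/K$. By \eqref{image}, $\phi$ induces a bracket $\bar\phi$ on $\bar V$, and $\phi(u,v,k)=\mu(u,v)k$ defines a two-form $\mu$ on $\bar V$. Identify $u\wedge v$ with the element $w\mapsto Y(v,w)u-Y(u,w)v$ of $\mathfrak{so}(Y)$. Since $\omega$ is a top form, $D_{uv}$ acts on $\bar V$ as $(1+\lambda\star)(u\wedge v)$ for some constant $\lambda$. We also have $D_{uk}w=-(Y+\mu)(u,w)k$, and \eqref{Q2} for this operator is
\begin{equation}
\label{r4}
(Y+\mu)\Big(u,\ \bar\phi(w_1,w_2,w_3)-\cyc\mu(w_1,w_2)w_3\Big)=0 .
\end{equation}

If $Y+\mu$ is non-degenerate, the second argument vanishes. Then $\omega(w,\cdot,\cdot,w)=0$ becomes $\iota_w(\mu\wedge w^\flat)=0$, where $w^\flat=Y(w,\cdot)$. So $\mu\wedge w^\flat=0$ for every non-null $w$, which gives $\mu=0$ and $\bar\phi=0$. What is left of $\phi$ is a three-form on $\bar V$ invariant under $\mathfrak{so}(Y)$, and it must vanish. This is row 2.

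If $Y+\mu$ is degenerate, write $\mu(u,v)=Y(Nu,v)$, with $0\ne N\in\mathfrak{so}(Y)$. Gauge invariance of $\mu$ means that $N$ commutes with the image of $1+\lambda\star$. As $\mathfrak{so}(Y)$ has no centre, $1+\lambda\star$ is singular. Hence $\mathfrak{so}(Y)$ is a sum of two simple ideals, one of which is killed by $1+\lambda\star$ and contains $N$. An element of such an ideal squares to a multiple of the identity, and degeneracy of $Y+\mu$ gives $N^2=1$.

The eigenspaces of $N$ are null planes, so we can take $Y_{13}=Y_{24}=1$ and $N=e_1\wedge e_3+e_2\wedge e_4$. The ideal containing $N$ is spanned by $N$, $e_1\wedge e_2$ and $e_3\wedge e_4$. Therefore $D_{12}$ and $D_{34}$ vanish on $\bar V$, which fixes $\bar\phi$ as in row 3. The operator $D_{13}+D_{24}$ vanishes on $\bar V$ and sends $k$ to $2k$. Its kernel is a complement of $K$, closed under $\phi$ by \eqref{Q2}. Choosing $e_1,\dots,e_4$ in this kernel and $e_5=k$ gives row 3.

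Conversely, in row 3 the tensor $\omega$ is a four-form. For $i,j\le4$ the operators $D_{ij}$ are combinations of the second ideal and the scaling of $e_5$, both of which preserve $\phi$. The second argument in \eqref{r4} always lies in $\langle e_1,e_2\rangle$, on which $(Y+\mu)(u,\cdot)$ vanishes. So row 3 is a solution.

\subsubsection*{Rank three}
Now $\im\phi\subset K$, so the gauge algebra acts on $V/K$ as the simple algebra $\mathfrak{so}(Y)$. By Levi's theorem it contains a subalgebra mapping isomorphically onto $\mathfrak{so}(Y)$. Choose a complement $U=\langle e_1,e_2,e_3\rangle$ of $K$ invariant under this subalgebra. Then $U$ is a triplet, and $K$ is either trivial or a doublet. The doublet needs $Y$ to be indefinite.

If $K$ is trivial, the only invariant component of $\phi$ is $\phi_{123}\in K$. This gives rows 4 and 5. Both are solutions, because $\phi_{123}$ is preserved by $\mathfrak{so}(Y)$ and by all maps $U\to K$.

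If $K$ is a doublet, the only invariant component is $\phi(e_i,e_j,k)=\rho_{ij}k$. Closure of the $D_{ij}$ says that $\rho$ represents $\mathfrak{so}(Y)$. It is non-zero, since otherwise the whole gauge algebra would act trivially on $K$. Hence it is the doublet representation of row 6. The operators $D_{ij}$ preserve this $\phi$. The condition \eqref{Q2} for the remaining operators $D_{e_ik}$ is
\begin{equation}
Y_{11}\rho_{23}+[\rho_{12},\rho_{13}]=0
\end{equation}
and its cyclic permutations, which are again the commutation relations. Rows 4, 5 and 6 are distinguished by $\dim\im\phi=0,1,2$.

\subsection{Orbits of rank two}
\label{sec:r2}

Here $K$ is three-dimensional and contains $\im\phi$. Choose a complement $U=\langle e_1,e_2\rangle$. For $a\in U$ and $k,l,m\in K$ write
\begin{equation}
\phi(e_1,e_2,k)=Ak,\qquad \phi(a,k,l)=[k,l]_a,\qquad \phi(k,l,m)=\vol(k,l,m)\,\nu .
\end{equation}

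We first show that $\nu=0$. Suppose otherwise and pick a non-null $a$. Applying $D_{ak}$ to $\phi(K,K,K)$ gives $[k,\nu]_a=(\tr[k,\cdot\,]_a)\,\nu$. So $\RR\nu$ is an ideal, and all adjoint maps of the two-dimensional quotient are traceless. The quotient is then abelian, and the Jacobi identity for $[\,,]_a$ follows at once in a basis containing $\nu$. But $D_{ak}a=-Y(a,a)k$, so applying $D_{ak}$ to $\phi(a,l,m)$ shows that the Jacobiator equals $-Y(a,a)\vol(k,l,m)\nu$. This is a contradiction.

With $\nu=0$, equation \eqref{Q2} reduces to three conditions:
\begin{gather}
[k,\cdot\,]_a\ \text{ is a derivation of }\ [\,,]_b\quad\text{for all }a,b\in U,\label{c1}\\
[[k,l]_1,m]_2=[[k,l]_2,m]_1,\label{c2}\\
A[k,l]_a-[Ak,l]_a-[k,Al]_a=[k,l]_{Sa},\qquad Sa=Y(e_2,a)e_1-Y(e_1,a)e_2 .\label{c3}
\end{gather}
The first comes from $D_{ak}$ acting on $\phi(b,l,m)$, and the second from $D_{kl}$ acting on $\phi(e_1,e_2,m)$. The third comes both from $D_{12}$ acting on $\phi(a,k,l)$ and from $D_{ak}$ acting on $\phi(e_1,e_2,l)$. The other components hold identically.

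\subsubsection*{Dependent brackets}
If both brackets vanish, $A$ is unconstrained. For indefinite $Y$ a null line of $U$ together with $K$ satisfies \eqref{geom}. For definite $Y$ we obtain the elliptic family. There $A$ is unchanged by shifts of $e_1,e_2$ along $K$, is conjugated by ${\rm GL}(K)$, and is multiplied by the determinant under ${\rm O}(2)$.

If the brackets span a one-dimensional space, then $[\,,]_a=0$ for $a$ in a single line. By \eqref{c3} this line is invariant under $S$, and so it is null. Then $W=\RR a\oplus K$ satisfies \eqref{geom}.

\subsubsection*{Independent brackets}
We claim that \eqref{c1} and \eqref{c2} alone now force $K=\RR n\oplus P$, with
\begin{equation}
\label{pencil}
[P,P]_a=0,\qquad [n,p]_a=C_ap,\qquad [C_1,C_2]=0 ,
\end{equation}
where $C_a\in\mathfrak{gl}(P)$. By \eqref{c1} each $[\,,]_a$ is a Lie bracket. Let $r$ be the largest dimension of $[K,K]_a$, attained for $a=e_1$.
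\begin{itemize}
\item If $r=3$, then $[\,,]_2=M[\,,]_1$ for a linear map $M$, and \eqref{c2} reads $[k,m]_2=[Mk,m]_1$. Setting $m=k$ gives $Mk\propto k$ for all $k$. So $M$ is scalar, contrary to independence.
\item If $r=1$, the two brackets share their image or their kernel, so $[\,,]_a=\xi_a\,v$ or $[\,,]_a=\xi\,v_a$, with $\xi_a,\xi$ two-forms. In the first case \eqref{c2} gives $\iota_v\xi_1=\iota_v\xi_2=0$. In the second it gives $\iota_{v_1}\xi=\iota_{v_2}\xi=0$. In three dimensions either contradicts independence.
\item If $r=2$, then $P=[K,K]_1$ is abelian for $[\,,]_1$ and $C_1$ is invertible. All derivations of such an algebra map $K$ into $P$, so $[K,K]_2\subset P$. Equation \eqref{c2} gives $[P,P]_2=0$ on the arguments $(n,p,p')$ and $[C_1,C_2]=0$ on $(n,p,n)$.
\end{itemize}
This proves the claim. Conversely, \eqref{pencil} satisfies \eqref{c1} and \eqref{c2}.

The span of two independent commuting $2\times2$ matrices contains the identity. We may therefore take $C_1=1$ and $C_2=C$ traceless. By \eqref{c3}, $A$ preserves $P$. Writing $An=\lambda n$ modulo $P$, that equation becomes
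\begin{equation}
[A|_P,C_a]-\lambda C_a=C_{Sa}.
\end{equation}
For $a=e_1$ we find $Se_1=-\lambda e_1$, and $\lambda\ne0$ because $S$ is invertible. For $a=e_2$ the left side is traceless, so $Se_2\propto e_2$. Since $\tr S=0$, it follows that $Se_2=\lambda e_2$ and $[A|_P,C]=2\lambda C$.

Thus $C$ is nilpotent, $e_1$ and $e_2$ are null, and $Y_{12}=-\lambda$. Rescale $e_2$ so that $\lambda=-1$, and choose a basis of $P$ with $Ce_5=e_4$ and $Ce_4=0$. Then $A|_P={\rm diag}(-1,1)$ up to a combination of $1$ and $C$. This combination is removed by shifting $e_2$ and $e_1$ along $n$. The $P$-component of $An$ is removed by shifting $e_2$ along $P$. With $e_3=n$ we arrive at row 7, which satisfies \eqref{c1}--\eqref{c3}. It is not in the group manifold family, where one of the brackets vanishes.

\subsection{Orbits of rank one}

Write $V=K\oplus\RR e$ with $Y(e,e)=1$. On the four-dimensional space $K\supset\im\phi$ put $[x,z]=\phi(e,x,z)$ and $\psi=\phi|_K$. We have $D_{ex}e=-x$ and $D_{ex}|_K=\ad x$. So \eqref{Q2} implies that each $\ad x$ is a derivation of $\psi$, and that
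\begin{equation}
\label{J}
J(x_1,x_2,x_3):=\cyc[x_1,[x_2,x_3]]=-\psi(x_1,x_2,x_3).
\end{equation}
It also implies that each $\psi(x,z,\cdot)$ is a derivation of $\psi$. We shall show that $\psi=0$. Then $W=K$ satisfies \eqref{geom}, and the solution lies in the group manifold family.

Suppose $\psi\ne0$ and write $\psi_{ijk}=\epsilon_{ijkl}G^{lm}e_m$. A map $\delta$ is a derivation of $\psi$ when
\begin{equation}
\delta G+G\delta^T=(\tr\delta)\,G .
\end{equation}
The trace of $\psi$ is dual to the antisymmetric part of $G$. If it is non-zero, then by \eqref{tau} its kernel is a plane $P$ containing $\im\psi$. The antisymmetric part of $G$ lies in $\Lambda^2P$, and hence $G\in P\otimes P$. So either $G$ is symmetric of rank at least three, or $G\in P\otimes P$ for some plane $P$. We exclude each rank of $G$ in turn.

{\it Rank four.} Derivations are traceless and thus lie in $\mathfrak{so}(G)$. Lowering an index with $G^{-1}$ turns $[\,,]$ into a three-form, so $[x,z]=\psi(k,x,z)$ for some $k$. Then $J=0$, because $\psi(k,x,\cdot)$ is a derivation of $\psi$ that kills $k$. This contradicts \eqref{J}.

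{\it Rank three.} Write $K=I\oplus\RR n$ with $I=\im\psi$. The only component is $\psi(n,x,z)=x\times z$, the cross product on $I$. A derivation acts on $I$ as a rotation plus a scalar $\lambda$, and on $K/I$ as $-\lambda$. The identities $[x,x]=0$ and $[n,n]=0$ force $\lambda=0$ for every adjoint map. Hence $[x,z]=c\,x\times z$ and $[n,x]=r\times x$ for some $c\in\RR$ and $r\in I$. The bracket is $\psi(cn-r,\cdot,\cdot)$, and again $J=0$.

{\it Rank two.} Here $\psi(K,P,P)=0$ and $\psi(x_1,x_2,p)=Cp$, where $x_1,x_2$ span a complement of $P$ and $C$ is invertible. A derivation preserves $P$ and obeys $[\delta|_P,C]=(\tr\delta|_{K/P})\,C$. So it is traceless on $K/P$ and commutes with $C$. Consequently $P$ is an ideal and $[K,K]\subset P$. With $\rho_x=\ad x|_P$, equation \eqref{J} says that each $\rho_x$ is a derivation of the algebra $P$ and that
\begin{equation}
[\rho_{x_1},\rho_{x_2}]-\rho_{[x_1,x_2]}=-C .
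\end{equation}
If $P$ is non-abelian, all its derivations have image in the line $[P,P]$, and $C$ cannot be invertible. If $P$ is abelian, the second term vanishes. Multiplying by $C^{-1}$ and taking the trace then gives $0=-2$.

{\it Rank one.} Here $\psi=\vol(n,\cdot,\cdot,\cdot)\,v$. Each $\ad x$ has $n$ and $v$ as eigenvectors, and the eigenvalues obey $\chi_n(x)+\chi_v(x)=\tr\ad x$. If $n$ and $v$ are independent, they span an abelian ideal with abelian quotient. Then $J(x_1,x_2,v)=0$ for all $x_1,x_2$, whereas $\psi(\cdot,\cdot,v)\ne0$.

If instead $v\propto n$, then $\chi_n(x)$ is the trace of $\ad x$ on $K/\RR n$. Choose a complement $H$ of $n$ and write $[x,z]=[x,z]_H+c(x,z)n$ on it. The $n$-component of $J$ is
\begin{equation}
\cyc\Big(c\big(x_1,[x_2,x_3]_H\big)+\chi_n(x_1)\,c(x_2,x_3)\Big).
\end{equation}
Put $[x_i,x_j]_H=\epsilon_{ijk}N_{kl}x_l$ and $c(x_i,x_j)=\epsilon_{ijk}c_k$. The first sum equals $\epsilon_{ijk}N_{ij}c_k$, while $\chi_n(x_k)=-\epsilon_{ijk}N_{ij}$, so the two sums cancel. This contradicts \eqref{J} and completes the proof that $\psi=0$.

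\subsection{Orbits of rank zero}

\subsubsection*{With trombone}
Let $Y=0$ and $\tau\ne0$. If $\tau$ had rank four, \eqref{tau} would give $\phi=\xi\,c$, with $\xi$ a three-form and $c$ spanning $\ker\tau$. Then $\tau=\iota_c\xi$ and $D_{cv}w=\tau(v,w)c$. Equation \eqref{Q2} for $D_{cv}$ reads $\iota_v\tau\wedge\tau=0$ for all $v$, which is impossible at rank four.

So $\ker\tau$ is three-dimensional and contains $\im\phi$. We can use the notation of Section \ref{sec:r2}, with $\ker\tau$ in place of $K$. The vanishing of $\tau(k,l)$ gives $\nu=0$, so \eqref{c1} and \eqref{c2} hold. The vanishing of $\tau(a,k)$ says that every $[k,\cdot\,]_a$ is traceless. This rules out independent brackets, since in \eqref{pencil} some $C_a$ is the identity. Hence $[\,,]_a=0$ for some $a\ne0$, and $W=\RR a\oplus\ker\tau$ satisfies \eqref{geom}.

\subsubsection*{Without trombone}
For $Y=0$ and $\tau=0$ the quadratic constraint is equivalent to $\epsilon_{mrstu}Z^{rs,n}Z^{tu,p}=0$ \cite[eq.~(2.10)]{SW}. Define bivectors $Z(\alpha)$ by
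\begin{equation}
\alpha\big(\phi(u,v,w)\big)=\vol\big(Z(\alpha)\wedge u\wedge v\wedge w\big).
\end{equation}
The constraint says that $Z(\alpha)\wedge Z(\alpha')=0$ for all $\alpha,\alpha'\in V^*$. These bivectors therefore represent planes that intersect pairwise. Such planes either all lie in one three-dimensional space or all contain one line.

In the first case call the space $K'$ and let $e_1,e_2$ span a complement. The only component is $\phi(e_1,e_2,k)=Ak$ with $k\in K'$, and $\tau(e_i,k)=0$ forces $Ak\in K'$. Then $W=\RR e_2\oplus K'$ satisfies \eqref{geom}.

In the second case let $e_5$ span the line, so that $\phi(e_5,\cdot,\cdot)=0$. This is the ansatz $Z^{mn,p}=v^{[m}w^{n]p}$ of \cite{SW}. The bracket induced on $V/\RR e_5$ is traceless and so corresponds to a symmetric matrix, which we diagonalise:
\begin{equation}
\phi_{ijk}=\sum_l\epsilon_{ijkl}\,(\eta_le_l+c_le_5),\qquad \eta_l\in\{0,\pm1\}.
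\end{equation}
Every such bracket solves the constraint. Whenever $\eta_l\ne0$ we absorb $c_l$ into $e_l$. If $\eta$ has rank four we obtain row 8. If it has rank three, with $\eta_4=0$ and $c_4\neq0$, we obtain row 9. In all other cases the basis can be chosen so that $\eta_4=c_4=0$, and $W=\langle e_1,e_2,e_3,e_5\rangle$ satisfies \eqref{geom}.

The five orbits in rows 8 and 9 have non-isomorphic gauge algebras. They have $\dim\im\phi=4$. The group manifold solutions with $Y=0$ can reach this value only if $[\fg,\fg]=\fg$, and no four-dimensional Lie algebra has that property. The classification is now complete.

\subsection{Gaugings with an action}
\label{sec:action}

In the elliptic family $\tau=0$ means $\tr A=0$. In the group manifold family the only component of $\tau$ is
\begin{equation}
\tau(e,x)=\tr\ad x-3y(x).
\end{equation}
For $y=0$ the algebra $\fg$ must be unimodular. By the tables of \cite{Mub,PSWZ} it is then $\RR\ltimes\RR^3$, $\mathfrak{so}(3)\oplus\RR$, $\mathfrak{so}(2,1)\oplus\RR$, or one of the two oscillator algebras $A_{4,8}$ and $A_{4,10}$. For $y\ne0$ the algebra $\fh$ must be unimodular and $\tr C=3$. The Lagrangian gaugings of maximal seven-dimensional supergravity are therefore exactly the following.
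\begin{enumerate}
\item[(i)] The Scherk--Schwarz reductions from eight dimensions. Here $Y$ is an arbitrary form on $\langle e_1,e_2\rangle$ and $\phi(e_1,e_2,k)=Ak$ with $A\in\mathfrak{sl}(3)$.
\item[(ii)] The family with $\fh$ the Heisenberg algebra and $\tr c=\frac32$. It has one continuous parameter, $\det c$.
\item[(iii)] Two orbits with $\fh=\mathfrak{iso}(2)$ or $\mathfrak{iso}(1,1)$ and $s=\frac32$.
\item[(iv)] Eight orbits with $y=0$ and $F\in\{0,1\}$, where $\fg$ is $\mathfrak{so}(3)\oplus\RR$, $\mathfrak{so}(2,1)\oplus\RR$, $A_{4,8}$ or $A_{4,10}$.
\item[(v)] The sixteen sporadic orbits outside rows 3 and 7.
\end{enumerate}

\section{Uplift of the orbits}
\label{sec:uplift}

We now ask which non-geometric fluxes can be removed by a duality, and which orbits come from higher dimensions. For the second question we use a result of \cite{HS}, see also \cite{Inverso,BHVW}. A solution of the quadratic constraint is the torsion of a local generalised frame obeying the section condition if and only if it has the form \eqref{Gamma} with a constant $\Gamma$ supported on a section. For the M-theory section this means $\Gamma(W,W)=0$ for a hyperplane $W$. For the IIB section it means $\Gamma(P,V)=0$ for a plane $P$. The outcome is summarised in Table \ref{tab:uplift}.

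\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Orbits & Non-geometric flux in M-theory frames & Uplift\\
\midrule
Group manifold family & $Q=\mT=L=0$ in some frame & 11D\\
Elliptic family, rows 1--5 & $\mT=L=0$ in some frame, but then $Q\ne0$ & 11D\\
Rows 6--9 & $L=0$ in some frame, but then $\mT\ne0$ & IIB, not 11D\\
\bottomrule
\end{tabular}
\caption{The higher-dimensional origin of all orbits.}
\label{tab:uplift}
\end{table}

\subsection{The flux $L$}

In the frame $W=\ker\alpha$, the flux $L$ vanishes when the four-form $\alpha\wedge(\alpha\circ\phi)$ does. This four-form is dual to a vector annihilated by $\alpha$. As $\alpha$ runs over the unit sphere we obtain a tangent vector field on $S^4$, which must have a zero. So $L$ can always be removed by an SO(5) rotation. The argument does not use the quadratic constraint. The analogous statement for Filippov algebras over algebraically closed fields is in \cite{Barnes}.

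\subsection{Eleven dimensions}

Let $\Gamma(W,W)=0$ and write $\Gamma_x=\Gamma(e,x)$. Equation \eqref{Gamma} gives $(Y+\sigma)(x,z)=\alpha(\Gamma_xz)$, $\beta=\sigma|_W$ and $\phi(x_1,x_2,x_3)=-\cyc\sigma(x_1,x_2)x_3$. Hence $\mR=0$.

All other components can be prescribed freely. The numbers $\alpha(\Gamma_xz)$ fix $Y|_W$ and $\beta$, and the $W$-part of $\Gamma_xe$ fixes $Y(e,e)$. Take the antisymmetric part of the $W$-component of $\Gamma_xz$ to reproduce that of $\phi(e,x,z)$. The trace of its symmetric part and $\alpha(\Gamma_xe)$ can then be adjusted to give $\sigma(e,x)=0$ and any $Y(e,x)$. Thus an eleven-dimensional uplift exists precisely when $\mT=L=0$ in some frame. This leaves 45 components, in agreement with \cite{HS}.

Such a frame exists for the group manifold family by definition, and any frame works for rows 1, 2 and 4. For row 5 take $W=\langle e_1,e_2,e_4,e_5\rangle$, and for the elliptic family take $W=\RR e_1\oplus K$. For row 3 take $W=\langle e_1,e_3,e_4,e_5\rangle$ and $e=e_2$. The only component of $\beta$ is then $\beta(e_1,e_3)=-1$, which cancels $\phi_{134}$ and $\phi_{135}$ in \eqref{R}. Outside the group manifold family $Q$ cannot vanish as well, by Section \ref{sec:G}.

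To exclude rows 6--9, consider the bivectors
\begin{equation}
\Delta(u,v,w,z)=\phi(u,v,w)\wedge z-\phi(u,v,z)\wedge w+\phi(u,w,z)\wedge v-\phi(v,w,z)\wedge u .
\end{equation}
If $\mR=0$, contracting with $\alpha$ gives $\iota_\alpha\Delta=0$. We show that this forces $\alpha=0$. In row 8, the bivectors $\Delta(e_i,e_j,e_k,e_5)$ give $e_l\wedge e_5$ for all $l\le4$. In row 9 they give these for $l\le3$, and $\Delta(e_1,e_2,e_3,e_4)=e_5\wedge e_4$. In both cases $\alpha=0$.

In rows 6 and 7, for $p\in\langle e_4,e_5\rangle$ one has $\Delta(e_1,e_2,e_3,p)=\sum_{i=1}^3e_i\wedge M_ip$, with
\begin{equation}
(M_1,M_2,M_3)=(\rho_{23},\rho_{31},\rho_{12})\qquad\text{or}\qquad\big(C,\,-1,\,{\rm diag}(-2,0)\big)
\end{equation}
in the notation of Section \ref{sec:orbits}. The $M_i$ are linearly independent, so $\alpha(e_i)=0$ for $i\le3$. One of them is invertible, so $\alpha(e_4)=\alpha(e_5)=0$ as well.

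\subsection{Type IIB}

For the seven remaining orbits we exhibit $\Gamma$ on the IIB section $P=\langle e_4,e_5\rangle$. Let $u,v,w\in\langle e_1,e_2,e_3\rangle$ and $p\in P$. For rows 6 and 7 set
\begin{equation}
\begin{aligned}
\Gamma(u,v)w&=\tfrac12\big(Y(v,w)u-Y(u,w)v\big)+\vartheta(u,v)w,\\
\Gamma(u,v)p&=\phi(u,v,p)-\vartheta(u,v)p .
\end{aligned}
\end{equation}
Here $\vartheta=0$ in row 6, and in row 7 its only component is $\vartheta(e_1,e_2)=-\frac12$. Equation \eqref{Gamma} returns $Y$, $\sigma=-\vartheta$ and $\phi(u,v,w)=2\cyc\vartheta(u,v)w$, together with the required $\phi(u,v,p)$.

For rows 8 and 9 take the only non-zero components to be
\begin{equation}
\Gamma(u,v)e_4=\phi(u,v,e_4),\qquad \Gamma(e_1,e_2)e_3=\phi_{123}\in P .
\end{equation}
Then $Y=\sigma=0$ and \eqref{Gamma} returns $\phi$. For row 8 this agrees with the known IIB reductions on spheres and hyperboloids \cite{MS}.

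\section{Discussion}
\label{sec:disc}

The Weyl reflection used in \cite{BBKMO} turns geometric fluxes into $Q$, $\mT$ and $L$. Table \ref{tab:uplift} shows how far this can be reversed for a general consistent configuration, and the three fluxes behave differently. The flux $L$, which appears for the $6^{(3,1)}$-brane, is never needed. The flux $\mT$ is needed on exactly seven orbits, where it signals a IIB background viewed in an M-theory frame. The flux $Q$ is needed on the elliptic family and on eleven sporadic orbits, and does not obstruct an uplift. No source-free constant flux in seven dimensions requires a violation of the section condition, even when the trombone is gauged.

Many of the orbits are known individually. The sixteen sporadic orbits without trombone and the reductions (i) of Section \ref{sec:action} are covered by the ans\"atze of \cite{SW}, and reductions on group manifolds are classical. What is new is that the list is complete and free of repetitions. To our knowledge, rows 3 and 7 have not been identified before. Row 3 is the only orbit whose trombone has rank four.

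The list also shows that the Lagrangian gaugings with $Y$ of rank two are not exhausted by the reductions (i). The solutions (ii) and (iii) have $\phi(V,K,K)\neq0$ and so lie outside that class. The simplest of them is
\begin{equation}
Y_{12}=1,\qquad \phi_{123}=-\tfrac14e_3,\quad \phi_{124}=-\tfrac14e_4,\quad \phi_{125}=\tfrac12e_5,\quad \phi_{134}=e_5 .
\end{equation}
It comes from a non-unimodular group, with the one-form $y$ cancelling the trace of the structure constants.

\section{Conclusions}
\label{sec:concl}

We have determined all duality orbits of constant source-free fluxes in the SL(5) theory, and with them all gaugings of maximal supergravity in seven dimensions. Questions about these theories, such as the existence of vacua or domain walls, can now be addressed by going through a list with at most three continuous parameters besides the coupling.

Three questions remain outside our treatment. The classification is over the real numbers, and each orbit may contain many inequivalent quantised fluxes under ${\rm SL}(5,\mathbb Z)$. The uplifts are local, and we have not asked when the internal space can be made compact. Finally, space-filling branes such as the Kaluza--Klein monopole and the $6^{(3,1)}$-brane put a source on the right-hand side of the quadratic constraint. The orbits of such sourced fluxes are a natural next case for the same method.

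\appendix
\section{Conventions}

The space $V$ has basis $e_m$ and dual basis $e^m$. We write $Y_{ij}=Y(e_i,e_j)$, $\phi_{ijk}=\phi(e_i,e_j,e_k)$, $D_{ij}=D_{e_ie_j}$ and $(u\wedge v)^{kl}=u^kv^l-u^lv^k$. In a normal form, all components that do not follow by symmetry from the displayed ones vanish. The symbol $\cyc$ is the sum over the three cyclic permutations of the arguments, $\im\phi$ is the span of the values of $\phi$, and $\langle\cdots\rangle$ is a linear span. The algebra $\mathfrak{cso}(p,q,r)$ is $\mathfrak{so}(p,q)\ltimes\RR^{(p+q)r}$, and $\mathfrak{iso}(p,q)=\mathfrak{cso}(p,q,1)$. The names $A_{4,8}$ and $A_{4,10}$ are those of \cite{PSWZ}.

\end{document}
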